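\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}\newcommand{\bK}{\mathbf K}\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\bd}{\mathbf d}\newcommand{\br}{\mathbf r}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\bz}{\mathbf z}\newcommand{\be}{\mathbf e}
\newcommand{\bSi}{\boldsymbol\Sigma}\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bPs}{\boldsymbol\Psi}\newcommand{\bDe}{\boldsymbol\Delta}
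\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bbP}{\mathbb P}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}\newcommand{\um}{\underline m}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Gram Matrices with Missing at Random Observations:\\
A Short Proof of the Central Limit Theorem\\ by a Telescoping Log-Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Pan, Yin and Zhou proved a central limit theorem for the linear spectral statistics of a Gram matrix whose data are masked by independent Bernoulli variables. We give a short proof of this theorem. Starting from the deterministic equivalent of the resolvent, we insert the observations one at a time and remove an equal share of the deterministic term at each step. The log-determinant telescopes, and one Taylor expansion of its increments gives the Gaussian limit, its covariance and its mean together. The same expansion gives the limiting spectral distribution and shows that, with high probability, no eigenvalue lies away from the support. No earlier fluctuation theorem, local law or norm bound for random matrices is used.
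\end{abstract}

\section{Introduction and motivation}

Many tests for a high-dimensional covariance matrix are based on linear spectral statistics (LSS) of the Gram matrix of the sample. If some entries are unobserved and recorded as zero, an observation is in general no longer a linear image of a vector with independent coordinates. The central limit theorem (CLT) of Bai and Silverstein \cite{BS04}, and its extension by Pan and Zhou \cite{PZ}, then do not apply. Jurczak and Rohde \cite{JR} studied the first-order spectrum in a model of this kind. Li, Pan, Yin and Zhou \cite{LPYZ} obtained the CLT, and found that its parameters depend on the population eigenvectors even for Gaussian data.

The proof in \cite{LPYZ} follows the scheme of \cite{BS04}. It bounds the spectral norm by a net argument, adapts \cite{BS98} to exclude outlying eigenvalues, and truncates the resolvent process near the real axis. It then computes the covariance with leave-two-out resolvents and an independent copy of the sample, proves tightness, and finds the mean by a further expansion. Yin and Zhou \cite{YZ} extend this scheme to general independent observations, with confinement of the spectrum as a hypothesis. Najim and Yao \cite{NY} extend it to smooth test functions in the independent component model. Another approach, through characteristic functions, is used in \cite{LP,Sh,GLPP} for isotropic observations and statistics centered at their expectations.

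Our purpose is to replace these separate arguments by one expansion. Write the Gram matrix as $\sum_{k\le n}\br_k\br_k^T$ with $\E\br_k\br_k^T=\bPs/n$, and let $(b\bPs-z\bI)^{-1}$, where $b=b(z)$, be the deterministic equivalent of its resolvent. We follow the log-determinant of
\[
\sum_{j\le k}\br_j\br_j^T+\Big(1-\frac kn\Big)b\bPs-z\bI,\qquad k=0,\dots,n.
\]
The resulting simplifications are the following.
\begin{enumerate}
\item The resolvent used at step $k$ depends only on earlier observations. The martingale is therefore explicit, and its variance is found from the scalar equation $\omega'=\omega^2$. Leave-two-out resolvents and independent copies do not appear.
\item In each increment, the error made by replacing the resolvent with its deterministic equivalent cancels at first order. The mean consists of two second-order terms that have already been computed for the variance, so it needs no analysis of its own.
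\item The expansion can be integrated against smooth test functions. This removes the tightness proof and the truncation of the contour. Applied to a cutoff function, it excludes outlying eigenvalues, so neither the net argument nor \cite{BS98} is needed.
\end{enumerate}

Several ingredients have earlier sources. Adding rank-one terms successively and solving the resulting equation by characteristics goes back to Mar\v cenko and Pastur \cite{MP}. Compensating each addition by a shift is the barrier method \cite{BSS,CT}. Along continuous flows, characteristics give local laws and CLTs \cite{vSW,HL,MM}, and they have been applied to log-determinants \cite{CL}. The closest construction we know is that of Ma, Yu and Zhou \cite{MYZ}, who adapt a resampling method which they attribute to Henheik and Knowles. They prove an anisotropic local law by interpolating from an equivalent of the resolvent to the sample resolvent, and they use the same first-order cancellation for the resolvent as we do. Expanding a log-determinant as a martingale minus half its quadratic variation is Girko's device \cite{Gi}. The centering of the log-determinant, and the representation of the deterministic equivalent as a Stieltjes transform, are of the kind found in \cite{HLN}. The passage to smooth functions is as in \cite{NY}, and the use of a cutoff to exclude eigenvalues comes from Haagerup and Thorbj\o rnsen \cite{HT}. The fourth cumulant tensor and its slices are used for LSS in \cite{YZ}. What we add is the expansion of the log-determinant along the above discrete path, and the short proof that it provides.

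We use the following notation.
\begin{itemize}
\item $\|\bA\|$ and $\|\bA\|_F$ are the spectral and Frobenius norms, $\circ$ is the Hadamard product, and $\Im\bA=(\bA-\bA^*)/2i$. A complex matrix is called symmetric if $\bA^T=\bA$.
\item $\|X\|_q=(\E|X|^q)^{1/q}$. The constants $C$ and $C_q$ do not depend on $n$.
\item Events hold with high probability (w.h.p.) if their complements have probability $o(n^{-\ell})$ for every $\ell>0$.
\end{itemize}

Section \ref{mr} states the results and proves the two facts about the model that we need. Section \ref{proofs} proves the theorems. Section \ref{aux} records the classical tools and an elementary Gronwall lemma.

\section{Main theoretical results}\label{mr}

\subsection{Model description}

Let $\bx\in\R^p$ have i.i.d.\ entries, and let $\bd=(d_1,\dots,d_p)^T$ have independent Bernoulli entries with means $\mathfrak p_1,\dots,\mathfrak p_p$, which may depend on $n$. The incomplete population is $\bz=\bd\circ(\bSi_n^{1/2}\bx)$. From independent copies $\bz_1,\dots,\bz_n$ we form
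\[
\bS_n=\frac1n\sum_{k=1}^n\bz_k\bz_k^T .
\]
We study the eigenvalues $\lambda_1,\dots,\lambda_p$ of $\bS_n\bTh_n$, where $\bTh_n$ is an auxiliary matrix. Their empirical spectral distribution (ESD) is denoted by $F^{\bS_n\bTh_n}$.

\subsection{Definitions and assumptions}

Put $\bbP=\diag(\mathfrak p_1,\dots,\mathfrak p_p)$ and $\bbP^{(2)}=\bbP-\bbP^2$. The covariance matrices of $\bz$ and of $\bw=\bTh_n^{1/2}\bz$ are
\[
\bT_n=\bbP\bSi_n\bbP+\bbP^{(2)}\circ\bSi_n,\qquad \bPs_n=\bTh_n^{1/2}\bT_n\bTh_n^{1/2}.
\]
\begin{description}
\item[Assumption A:] The entries of $\bx$ have a fixed law with mean $0$, variance $1$, fourth moment $\nu_4$, and finite moments of all orders. This includes the sub-Gaussian laws of \cite{LPYZ}.
\item[Assumption B:] $\bx$ and $\bd$ are independent. The matrices $\bSi_n$ and $\bTh_n$ are nonrandom, real and nonnegative definite.
\item[Assumption C:] $y_n=p/n\to y\in(0,\infty)$.
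\item[Assumption D:] The ESD $H_n$ of $\bPs_n$ converges weakly to $H$, and $\sup_n\|\bSi_n\|\,\|\bTh_n\|<\infty$.
\end{description}

\begin{rem}\label{remD}
Assumption D is printed in \cite{LPYZ} with a bound on $\|\bSi_n\bTh_n\|$, but the proofs there use bounds on the two factors. The printed bound alone does not suffice. Take Gaussian data, $\mathfrak p_j=1/2$, $\be=p^{-1/2}(1,\dots,1)^T$, $\bSi_n=\bI-(1-n^{-1})\be\be^T$ and $\bTh_n=\bSi_n^{-1}$. Then $\bSi_n\bTh_n=\bI$, $H$ is the unit mass at $1/2$, and $\be^T\bz$ is asymptotically $N(0,1/4)$. Hence
$\tr\bS_n\bTh_n=\tr\bS_n+(1-n^{-1})\sum_k(\be^T\bz_k)^2$ fluctuates on the scale $\sqrt n$.
\end{rem}

\subsection{Lemmas on quadratic forms}

For a nonrandom complex matrix $\bA$, let $\mathcal Q(\bA)=\bw^T\bA\bw-\tr\bA\bPs_n$. Write $\bSi_n=(\sigma_{ij})$ and $\bSi_n^{1/2}=(s_{ij})$, and put $\pi_{ijkl}=\sigma_{ij}\sigma_{kl}\Cov(d_id_j,d_kd_l)$. For symmetric $\bA$ and $\bB$ define
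\begin{align*}
\mathcal I_2(\bA,\bB)&=\sum_{i,j,k,l}A_{ij}B_{kl}\,(\pi_{ijkl}+\pi_{ikjl}+\pi_{iljk}),\\
\mathcal{II}(\bA,\bB)&=\sum_{i,j,k,l}A_{ij}B_{kl}\,\E(d_id_jd_kd_l)\sum_a s_{ia}s_{ja}s_{ka}s_{la},\\
\Gamma_n(\bA,\bB)&=\big[\mathcal I_2+(\nu_4-3)\mathcal{II}\big]\big(\bTh_n^{1/2}\bA\bTh_n^{1/2},\,\bTh_n^{1/2}\bB\bTh_n^{1/2}\big).
\end{align*}
Remark \ref{remI} checks that $\mathcal I_2$ and $\mathcal{II}$ are the functionals of the same names in \cite{LPYZ}.

\begin{lem}[Moments]\label{mom}
For every $q\ge2$, $\|\mathcal Q(\bA)\|_q\le C_q\|\bA\|_F$.
\end{lem}

\begin{lem}[Covariance]\label{cov}
For symmetric $\bA$ and $\bB$,
\[
\E\mathcal Q(\bA)\mathcal Q(\bB)=2\tr\bA\bPs_n\bB\bPs_n+\Gamma_n(\bA,\bB),\qquad
|\Gamma_n(\bA,\bB)|\le C\|\bA\|_F\|\bB\|_F .
\]
Moreover, $\Gamma_n(\bA,\bB)=\sum\kappa_{ijkl}A_{ij}B_{kl}$ for a real symmetric tensor $\kappa$ with $\sum\kappa_{ijkl}^2\le Cn$.
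\end{lem}

\begin{proof}[Proof of Lemmas \ref{mom} and \ref{cov}]
Moving a scalar factor from $\bSi_n$ to $\bTh_n$, we may assume $\|\bSi_n\|\le1$ and $\|\bTh_n\|\le C$. Applying $\bTh_n^{1/2}$ to each index of a matrix or a $4$-tensor increases its Euclidean norm by at most a constant factor. So it is enough to treat $\bTh_n=\bI$.

Let $\mathbb D=\diag(\bd)$, $\bxi=\bd-\E\bd$ and $\bB=\bA\circ\bSi_n$. Since $\E(\bz^T\bA\bz\mid\bd)=\bd^T\bB\bd$,
\[
\mathcal Q(\bA)=\big(\bx^T\bSi_n^{1/2}\mathbb D\bA\mathbb D\bSi_n^{1/2}\bx-\bd^T\bB\bd\big)
+\big(\bxi^T\bB\bxi-\E\bxi^T\bB\bxi\big)+\bxi^T(\bB+\bB^T)\E\bd .
\]
We have $\sum_j\sigma_{ij}^2\le1$. Hence $\|\bB\|_F\le\|\bA\|_F$, and Cauchy--Schwarz in each row gives $|(\bB+\bB^T)\E\bd|\le2\|\bA\|_F$. Lemma \ref{whittle} now bounds all three terms, the first conditionally on $\bd$. This proves Lemma \ref{mom}.

Next, $(\bT_n)_{ij}=\sigma_{ij}\E d_id_j$, and the fourth moment of the coordinates $i,j,k,l$ of $\bz$ is
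\[
\E(d_id_jd_kd_l)\Big[\sigma_{ij}\sigma_{kl}+\sigma_{ik}\sigma_{jl}+\sigma_{il}\sigma_{jk}+(\nu_4-3)\sum_as_{ia}s_{ja}s_{ka}s_{la}\Big].
\]
Thus the tensor defining $\Gamma_n$ is the fourth cumulant tensor of $\bz$. This gives the covariance identity, and Lemma \ref{mom} then bounds $\Gamma_n$. Finally, $\pi_{ijkl}=0$ unless $\{i,j\}$ meets $\{k,l\}$. Therefore
\[
\sum_{i,j,k,l}\pi_{ijkl}^2\le4\sum_i\Big(\sum_j\sigma_{ij}^2\Big)^2\le4p,\qquad
\sum_{i,j,k,l}\Big(\sum_as_{ia}s_{ja}s_{ka}s_{la}\Big)^2=\sum_{a,a'}\sigma_{aa'}^4\le p.\qedhere
\]
\end{proof}

\begin{rem}\label{remI}
This remark serves only for comparison with \cite{LPYZ}. Let $c_i,c_i',c_i''$ be the cumulants of $d_i$ of orders $2,3,4$. They are the diagonal entries of the matrices called $\bbP^{(2)},\bbP^{(3)},\bbP^{(5)}$ there. The moment--cumulant formula gives
\[
\Cov(d_id_j,d_kd_l)=1_{i=k}\,c_i\mathfrak p_j\mathfrak p_l\,[4]+1_{i=k,\,j=l}\,c_ic_j\,[2]+1_{i=j=k}\,c_i'\mathfrak p_l\,[4]+1_{i=j=k=l}\,c_i'',
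\]
where $[r]$ denotes the sum of the $r$ distinct terms generated by $i\leftrightarrow j$, $k\leftrightarrow l$ and $(i,j)\leftrightarrow(k,l)$. Put $\hat\bA=\bA\bbP\bSi_n$, $\check\bA=\bA\bbP\bSi_n^{1/2}$ and $\bA^\sharp=\bSi_n^{1/2}(\bbP\bA\bbP+\bbP^{(2)}\circ\bA)\bSi_n^{1/2}$. Substitution yields
\begin{align*}
\mathcal I_2={}&\sum_ic_i\big\{8\hat A_{ii}\hat B_{ii}+2A_{ii}(\bSi_n\bbP\hat\bB)_{ii}+2B_{ii}(\bSi_n\bbP\hat\bA)_{ii}\big\}+3\sum_ic_i''\sigma_{ii}^2A_{ii}B_{ii}\\
&+\sum_{i,j}c_ic_j\sigma_{ij}^2(4A_{ij}B_{ij}+2A_{ii}B_{jj})+6\sum_ic_i'\sigma_{ii}(A_{ii}\hat B_{ii}+B_{ii}\hat A_{ii}),\\
\mathcal{II}={}&\sum_aA^\sharp_{aa}B^\sharp_{aa}+4\sum_{i,a}c_is_{ia}^2\check A_{ia}\check B_{ia}+2\sum_{i,j,a}c_ic_js_{ia}^2s_{ja}^2A_{ij}B_{ij}\\
&+2\sum_{i,a}c_i's_{ia}^3(A_{ii}\check B_{ia}+B_{ii}\check A_{ia})+\sum_{i,a}c_i''s_{ia}^4A_{ii}B_{ii}.
\end{align*}
These are the trace formulas of \cite[Lemma 2.1]{LPYZ} for symmetric arguments, written in coordinates.
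\end{rem}

\subsection{Limiting spectral distribution}

Let $F=F^{y,H}$ be the Mar\v cenko--Pastur law of Lemma \ref{mp}. Its Stieltjes transform $m(z)=\int(x-z)^{-1}dF(x)$ and the companion transform $\um(z)$ satisfy
\begin{equation}\label{mpeq}
m=\int\frac{dH(t)}{t(1-y-yzm)-z},\qquad \um=-\frac{1-y}z+ym .
\end{equation}
We write $F_n$, $m_n$, $\um_n$ for the same nonrandom objects with $(y_n,H_n)$ in place of $(y,H)$.

\begin{thm}[LSD]\label{lsd}
Under Assumptions A--D, for each $\epsilon>0$ the L\'evy distance between $F^{\bS_n\bTh_n}$ and $F$ is at most $\epsilon$ w.h.p.
\end{thm}

\begin{rem}
The Kolmogorov distance, used in \cite{LPYZ}, may be substituted whenever $H_n(0)\to H(0)$. Indeed, $F$ is continuous on $(0,\infty)$ with $F(0)=\max\{1-1/y,H(0)\}$ \cite{SC}, and a rank count gives $F^{\bS_n\bTh_n}(0)\ge\max\{1-1/y_n,H_n(0)\}$. Some condition is needed for this, as complete Gaussian data with $\bSi_n=\bI/n$ and $\bTh_n=\bI$ show.
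\end{rem}

\subsection{The separation of spectrum}

\begin{thm}[No outside eigenvalues]\label{noout}
Under Assumptions A--D, let $\mathcal E\subset\R$ be closed with $\liminf_n\dist(\mathcal E,\supp F_n)>0$. Then w.h.p.\ $\bS_n\bTh_n$ has no eigenvalue in $\mathcal E$.
\end{thm}

Statements of this type also follow from local laws; see \cite{FMPW}. Here the theorem arises as the case of the CLT in which the mean and the variance vanish.

\subsection{CLT for the LSS}

The centered statistic is
\[
L_n(f)=\sum_{i=1}^pf(\lambda_i)-p\int f\,dF_n .
\]
Let $J$ be any compact interval such that each neighborhood of $J$ contains $\supp F_n$ for all large $n$. By Lemma \ref{mp}, one choice is
\begin{equation}\label{J}
J=\Big[\liminf_n\lambda_{\min}^{\bPs_n}\,1_{(0,1)}(y)(1-\sqrt y)^2,\ \limsup_n\lambda_{\max}^{\bPs_n}(1+\sqrt y)^2\Big].
\end{equation}
For nonreal arguments put
\begin{align*}
\alpha(z_1,z_2)&=y\int\frac{\um(z_1)\um(z_2)\,t^2}{(1+t\um(z_1))(1+t\um(z_2))}\,dH(t),\\
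d_2(z_1,z_2)&=\lim_nn^{-1}\Gamma_n\big((\um(z_1)\bPs_n+\bI)^{-1},(\um(z_2)\bPs_n+\bI)^{-1}\big),\\
a(z)&=\lim_nn^{-1}\Gamma_n\big((\um(z)\bPs_n+\bI)^{-1},(\um(z)\bPs_n+\bI)^{-2}\big).
\end{align*}

\begin{thm}[CLT for LSS]\label{clt}
Suppose that Assumptions A--D hold and that the limit $d_2$ exists. Then the limit $a$ exists. If $f_1,\dots,f_r:\R\to\R$ are analytic on an open interval containing $J$, then $(L_n(f_j))_{j\le r}$ converges weakly to a Gaussian vector $(X_{f_j})_{j\le r}$ with
\begin{align}
\E X_f={}&-\frac1{2\pi i}\oint f(z)\Bigg\{\frac{y\int\um^3(z)t^2(1+t\um(z))^{-3}dH(t)}{(1-\alpha(z,z))^2}+\frac{\um^3(z)a(z)}{1-\alpha(z,z)}\Bigg\}dz,\label{mean}\\
\Cov(X_f,X_h)={}&-\frac1{2\pi^2}\oint\!\!\oint f(z_1)h(z_2)\Bigg\{\frac{\um'(z_1)\um'(z_2)}{(\um(z_1)-\um(z_2))^2}-\frac1{(z_1-z_2)^2}\Bigg\}dz_1dz_2\notag\\
&-\frac1{4\pi^2}\oint\!\!\oint f(z_1)h(z_2)\,\frac{\partial^2\{\um(z_1)\um(z_2)d_2(z_1,z_2)\}}{\partial z_1\partial z_2}\,dz_1dz_2 .\label{var}
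\end{align}
The contours are disjoint and positively oriented, and they surround $J$ within a rectangle on which the test functions are holomorphic. At real points the integrands are defined by continuity.
\end{thm}

\begin{rem}
This is \cite[Theorem 2.3]{LPYZ}, where the existence of the limits is implicit. Besides Remark \ref{remD}, two points of the printed statement need attention. First, the factor $p$ in $L_n$ is missing there, although it is present in the proof. Second, the interval is written there as \eqref{J} with $\bSi_n\bTh_n$ in place of $\bPs_n$. Theorem \ref{clt} covers that interval whenever it asymptotically contains $\supp F_n$. When it does not, the printed hypothesis leaves $f$ unrestricted on part of the support. This happens, for example, if $\bSi_n=\bTh_n=\bI$, $\mathfrak p_j=1/2$ and $y<1$, where the lower edge is $(1-\sqrt y)^2/2$.
\end{rem}

\section{Proof of main theorems}\label{proofs}

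From now on the model enters only through Lemmas \ref{mom} and \ref{cov} and a bound $\|\bPs\|\le K$, where $\bPs=\bPs_n$. Put $\br_k=n^{-1/2}\bTh_n^{1/2}\bz_k$ and $\bW_k=\sum_{j\le k}\br_j\br_j^T$, so that $\bW_n$ has the eigenvalues $\lambda_i$. Let $\E_k$ be the conditional expectation given $\br_1,\dots,\br_k$. A sequence $\bA_k$ is \emph{predictable} if $\bA_k$ depends only on $\br_1,\dots,\br_{k-1}$.

The parameters $z,z_1,z_2$ range over a fixed bounded subset of $\C\setminus\R$, and $\eta$ is the minimum of $1$ and the moduli of their imaginary parts. We write $X=\cO(c_n)$ if there is an $N$ such that
\[
\|X\|_q\le C_q\,\eta^{-N}c_n\qquad\text{for all }q\ge2,
\]
uniformly in $n$, $k$ and these parameters. Such bounds may be added and multiplied. The letter $\Lambda$ denotes a nonrandom quantity $C\eta^{-N}\ge1$, which we enlarge finitely many times. Lemmas \ref{mom} and \ref{mart}(i) give two rules.
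\begin{description}
\item[(R1)] If $\bA_k$ is predictable and $\|\bA_k\|_F=\cO(c_n)$, then the variables $\br_k^T\bA_k\br_k-n^{-1}\tr\bA_k\bPs$ are martingale differences of size $\cO(c_n/n)$. In particular, $|\br_k|^2=\cO(1)$.
\item[(R2)] If $Y_k=\cO(c_n)$ are martingale differences, then $\max_{j\le n}|\sum_{k\le j}Y_k|=\cO(\sqrt n\,c_n)$.
\end{description}
Replacing $z$ by $\bar z$ conjugates every quantity below. When only one parameter occurs, we therefore assume $v=\Im z>0$.

\subsection{The interpolation}

Set
\[
b=-z\um_n(z),\qquad \bQ=(b\bPs-z\bI)^{-1},\qquad g=n^{-1}\tr\bQ\bPs .
\]
By \eqref{mpeq}, $\tr\bQ=pm_n$ and $bg=n^{-1}\tr(\bI+z\bQ)=1-b$. Thus $b=1/(1+g)$. With $t_k=k/n$, define
\[
\bM_k=\bW_k+(1-t_k)b\bPs-z\bI,\qquad \bR_k=\bM_k^{-1},
\]
so that $\bR_0=\bQ$ and $\bR_n=(\bW_n-z\bI)^{-1}$. We compare both $\bR_k$ and $\bR_{k-1}$ with the predictable symmetric matrix
\[
\bG_k=(\bM_k-\br_k\br_k^T)^{-1}=(\bM_{k-1}-n^{-1}b\bPs)^{-1},\qquad 1\le k\le n,
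\]
and we put $\bG_0=\bQ$. The scalar quantities we need are
\begin{gather*}
g_k=n^{-1}\tr\bG_k\bPs,\qquad \delta_k=g_k-g,\qquad \eps_k=\br_k^T\bG_k\br_k-g_k,\\
\gamma_k=\frac1{1+g_k},\qquad \beta_k=\frac1{1+g_k+\eps_k},\qquad
u_k(z_1,z_2)=\frac{b(z_1)b(z_2)}n\tr\bG_k(z_1)\bPs\bG_k(z_2)\bPs .
\end{gather*}

Since $\um_n$ is the Stieltjes transform of a probability measure on $[0,\infty)$, we have $\Im b\le0$ and $\Im(b/z)\le0$. Hence any matrix $\bM=\bW+sb\bPs-z\bI$, with $\bW$ real nonnegative definite and $s\ge0$, satisfies $\Im\bM\le-v\bI$ and $\Im(\bM/z)\le0$. It follows that $\|\bM^{-1}\|\le1/v$, and that $g$, $g_k$ and $g_k+\eps_k$ lie in the convex cone
\[
\Omega=\{\zeta\in\C:\Im\zeta\ge0,\ \Im(z\zeta)\ge0\}.
\]
On $\Omega$ we have $\Im(z(1+\zeta))\ge v$. So $|1+\zeta|\ge v/|z|$, and $1+\Omega$ avoids $(-\infty,0]$. Consequently $b,\beta_k,\gamma_k,\delta_k,u_k$ are bounded in modulus by $\Lambda$, and $\eps_k=\cO(n^{-1/2})$ by (R1).

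The resolvent identity gives $\bG_k-\bR_{k-1}=n^{-1}b\bG_k\bPs\bR_{k-1}$. Together with the rank-one inversion formula, this yields $\|\bG_k-\bR_{k-1}\|\le\Lambda/n$ and
\begin{equation}\label{step}
\bDe_k:=\bR_k-\bR_{k-1}=-\beta_k\bG_k\br_k\br_k^T\bG_k+\frac bn\bG_k\bPs\bG_k+\mathbf E_k,\qquad\|\mathbf E_k\|\le\frac\Lambda{n^2}.
\end{equation}

We need one sharper bound on $u_k$. Let $\theta=-\Im b=|b|^2\Im g$. The identity $\Im\bG_k=\bG_k\{v\bI+(1-t_k)\theta\bPs\}\bG_k^*$ and the inequality $\bI\ge\bPs/K$ give
\[
\{v/K+(1-t_k)\theta\}\,u_k(z,\bar z)\le|b|^2\,\Im g_k\le\theta+|b|^2|\delta_k| .
\]
For $0\le k\le n$ we obtain
\begin{equation}\label{ward}
u_k(z,\bar z)\le\frac1{1-t_k+1/\Lambda}+\Lambda|\delta_k|,\qquad
|u_k(z_1,z_2)|^2\le u_k(z_1,\bar z_1)\,u_k(z_2,\bar z_2),
\end{equation}
the second inequality being Cauchy--Schwarz for the matrices $\bPs^{1/2}\bG_k\bPs^{1/2}$. Write $\alpha_n=u_0$. Since $\delta_0=0$,
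\begin{equation}\label{alpha}
|\alpha_n(z_1,z_2)|\le(1+1/\Lambda)^{-1}.
\end{equation}

\subsection{The resolvent is nearly constant}

\begin{lem}\label{first}
We have $\delta_k=\cO(n^{-1})$. If $\bA_k$ is predictable and $\|\bA_k\|_F=\cO(1)$, then
\begin{equation}\label{const}
\max_{j\le n}\Big|\sum_{k\le j}\tr\bA_k\bDe_k\Big|=\cO(n^{-1/2}).
\end{equation}
In particular, $\tr\bA(\bG_k-\bQ)=\cO(n^{-1/2}\|\bA\|_F)$ uniformly over nonrandom $\bA$.
\end{lem}

\begin{proof}
Put $\tau_k=n^{-1}\tr\bA_k\bG_k\bPs\bG_k=\cO(n^{-1/2})$ and $\xi_k=\br_k^T\bG_k\bA_k\bG_k\br_k-\tau_k=\cO(n^{-1})$. By \eqref{step} and the expansion $\beta_k=\gamma_k-\gamma_k^2\eps_k+\beta_k\gamma_k^2\eps_k^2$,
\begin{align*}
\tr\bA_k\bDe_k&=-\beta_k(\tau_k+\xi_k)+b\tau_k+\cO(n^{-3/2})\\
&=(b-\gamma_k)\tau_k+(\gamma_k^2\tau_k\eps_k-\gamma_k\xi_k)+\cO(n^{-3/2}).
\end{align*}
The middle term is a martingale difference of size $\cO(n^{-1})$, and $b-\gamma_k=b\gamma_k\delta_k$. So (R2) gives
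\begin{equation}\label{drift}
\max_{j\le n}\Big|\sum_{k\le j}\big(\tr\bA_k\bDe_k-b\gamma_k\delta_k\tau_k\big)\Big|=\cO(n^{-1/2}).
\end{equation}
Take $\bA_k=n^{-1/2}\bPs$ and divide by $\sqrt n$. The traces telescope. Using $\|\bG_j-\bR_{j-1}\|\le\Lambda/n$ and $\gamma_k=b(1-\gamma_k\delta_k)$, we find
\[
\rho:=\max_{1\le j\le n}\Big|\delta_j-\frac1n\sum_{k=1}^{j-1}(1-\gamma_k\delta_k)\,u_k(z,z)\,\delta_k\Big|=\cO(n^{-1}).
\]
By \eqref{ward}, after enlarging $\Lambda$ we have $|(1-\gamma_k\delta_k)u_k(z,z)|\le(1-t_k+1/\Lambda)^{-1}+\Lambda|\delta_k|$. Lemma \ref{gron}, applied to each realization of $x_k=|\delta_k|$, gives $|\delta_k|\le4e\Lambda^4\rho=\cO(n^{-1})$. Now $b\gamma_k\delta_k\tau_k=\cO(n^{-3/2})$ for general $\bA_k$, so \eqref{drift} implies \eqref{const}.
\end{proof}

\subsection{The quadratic variation}

Let $\bU=b\bQ=\um_n(\um_n\bPs+\bI)^{-1}$. With the principal logarithm, define
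\begin{align*}
V_n(z_1,z_2)&=-2\log(1-\alpha_n(z_1,z_2))+n^{-1}\Gamma_n(\bU(z_1),\bU(z_2)),\\
\mu_n(z)&=-\tfrac12V_n(z,z)-\tfrac12\log(1-\alpha_n(z,z)).
\end{align*}
Both are $\cO(1)$, by \eqref{alpha} and Lemma \ref{cov}.

\begin{lem}\label{second}
We have
\begin{align}
\frac1n\sum_{k=1}^nu_k(z_1,z_2)&=-\log(1-\alpha_n(z_1,z_2))+\cO(n^{-1/2}),\label{usum}\\
b(z_1)b(z_2)\sum_{k=1}^n\eps_k(z_1)\eps_k(z_2)&=V_n(z_1,z_2)+\cO(n^{-1/2}).\label{qv}
\end{align}
\end{lem}

\begin{proof}
In this proof a prime marks evaluation at $z_2$, and unprimed functions of one variable are evaluated at $z_1$. The increment of $\tr\bR_k\bPs\bR_k'\bPs$ at step $k$ is
\[
\tr\bDe_k\bPs\bR_{k-1}'\bPs+\tr\bR_{k-1}\bPs\bDe_k'\bPs+\tr\bDe_k\bPs\bDe_k'\bPs .
\]
By \eqref{const}, the maximal partial sums of the first two terms are $\cO(1)$. In \eqref{step}, the part of $\bDe_k$ other than the rank-one term has norm $\cO(n^{-1})$. Since $\beta_k=b+\cO(n^{-1/2})$, rule (R1) shows that the third term is
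\[
\beta_k\beta_k'(\br_k^T\bG_k\bPs\bG_k'\br_k)^2+\cO(n^{-1})=bb'\big(n^{-1}\tr\bG_k\bPs\bG_k'\bPs\big)^2+\cO(n^{-1/2}).
\]
Multiplying by $bb'/n$ and summing, we get
\[
\max_{1\le j\le n}\Big|u_j-\alpha_n-\frac1n\sum_{k=1}^{j-1}u_k^2\Big|=\cO(n^{-1/2}).
\]
The function $\omega(t)=\alpha_n/(1-t\alpha_n)$ solves $d\omega/dt=\omega^2$, and $|\omega(t)|\le(1-t+1/\Lambda)^{-1}$ on $[0,1]$ by \eqref{alpha}. So the numbers $\omega(t_j)$ satisfy the same relation, with error $\cO(n^{-1})$. For $x_k=|u_k-\omega(t_k)|$ we have $|u_k^2-\omega(t_k)^2|\le(2|\omega(t_k)|+x_k)x_k$. Lemma \ref{gron} gives $x_k=\cO(n^{-1/2})$, and \eqref{usum} follows from $\int_0^1\omega(t)\,dt=-\log(1-\alpha_n)$.

By (R2), replacing each $\eps_k\eps_k'$ in \eqref{qv} by its conditional expectation changes the sum by $\cO(n^{-1/2})$. Lemma \ref{cov} gives
\[
bb'\E_{k-1}\eps_k\eps_k'=2n^{-1}u_k+n^{-2}bb'\,\Gamma_n(\bG_k,\bG_k').
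\]
It remains to show that $\Gamma_n(\bG_k,\bG_k')-\Gamma_n(\bQ,\bQ')=\cO(\sqrt n)$. This difference equals $\Gamma_n(\bG_k-\bQ,\bG_k')+\Gamma_n(\bG_k'-\bQ',\bQ)$. Let $\bK_{lm}=(\kappa_{ijlm})_{i,j}$. For any symmetric $\bB$, random or not,
\[
|\Gamma_n(\bG_k-\bQ,\bB)|^2\le\|\bB\|_F^2\sum_{l,m}|\tr\bK_{lm}(\bG_k-\bQ)|^2 .
\]
By Lemmas \ref{first} and \ref{cov}, the sum is $\cO(n^{-1}\sum_{l,m}\|\bK_{lm}\|_F^2)=\cO(1)$. The same holds at $z_2$. Since $\bG_k'$ and $\bQ$ have Frobenius norm $\cO(\sqrt n)$, the claim follows.
\end{proof}

\subsection{The log-determinant}

If $\Im\bM<0$, the eigenvalues of $\bM$ lie in the lower half-plane, and we let $\log\det\bM$ be the sum of their principal logarithms. This is a holomorphic function of $\bM$ with differential $\tr(\bM^{-1}d\bM)$. Put
\[
\ell_n(z)=\log\det\bM_n-\log\det\bM_0-n\{\log(1+g)-bg\},\qquad \ell_n(\bar z)=\overline{\ell_n(z)}.
\]
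Primes now denote derivatives again. The derivative of $\log\det\bM_0$ is $nb'g-\tr\bQ$. Since $b=1/(1+g)$, the derivative of $\log(1+g)-bg$ is $-b'g$. Therefore
\begin{equation}\label{deriv}
-\ell_n'(z)=\tr(\bW_n-z\bI)^{-1}-pm_n(z).
\end{equation}

\begin{lem}\label{key}
$\displaystyle \ell_n(z)=b\sum_{k=1}^n\eps_k+\mu_n(z)+\cO(n^{-1/2})$.
\end{lem}

\begin{proof}
Integrating the derivative of $\log\det(\bG_k^{-1}+s\br_k\br_k^T)$ over $0\le s\le1$ gives $\log(1+\br_k^T\bG_k\br_k)=\log(1+g+\delta_k+\eps_k)$. Taylor's formula in the convex set $\Omega$, with $\delta_k=\cO(n^{-1})$, then yields
\[
\log\det\bM_k-\log\det\bG_k^{-1}=\log(1+g)+b(\delta_k+\eps_k)-\tfrac12b^2\eps_k^2+\cO(n^{-3/2}).
\]
The function $s\mapsto\log\det(\bG_k^{-1}+sb\bPs/n)$ has third derivative bounded by $\Lambda/n^2$ on $[0,1]$. Hence
\[
\log\det\bM_{k-1}-\log\det\bG_k^{-1}=b(g+\delta_k)-\frac{u_k(z,z)}{2n}+\cO(n^{-2}).
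\]
When we subtract, the terms $b\delta_k$ cancel. Summing over $k$ gives
\[
\ell_n(z)=b\sum_{k=1}^n\eps_k-\frac{b^2}2\sum_{k=1}^n\eps_k^2+\frac1{2n}\sum_{k=1}^nu_k(z,z)+\cO(n^{-1/2}).
\]
Now apply Lemma \ref{second} with $z_1=z_2=z$.
\end{proof}

\subsection{Proof of Theorem \ref{lsd}}

Let $f\in C_c^\infty(\R)$ be real, write $z=x+iv$ and $\bar\partial=(\partial_x+i\partial_v)/2$, and let $N$ exceed the exponents in the estimates above. Call $\tilde f\in C_c^\infty(\C)$ an \emph{extension} of $f$ if it equals $f$ on $\R$, satisfies $\tilde f(\bar z)=\overline{\tilde f(z)}$, and has $|\bar\partial\tilde f|+|\partial_x\bar\partial\tilde f|\le C|v|^N$. One extension is
\begin{equation}\label{ext}
\tilde f(x+iv)=\psi(v)\sum_{j=0}^Nf^{(j)}(x)\frac{(iv)^j}{j!},
\end{equation}
where $\psi\in C_c^\infty(\R)$ is real, even, and equal to $1$ near $0$. Define
\[
\mathcal J_f[\varphi]=\frac1\pi\int_\C(\partial_x\bar\partial\tilde f)(z)\,\varphi(z)\,dx\,dv .
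\]
The Cauchy--Pompeiu formula reads $f(\lambda)=\pi^{-1}\int(\lambda-z)^{-1}\bar\partial\tilde f\,dx\,dv$. With \eqref{deriv} and an integration by parts in $x$, it gives $L_n(f)=\mathcal J_f[\ell_n]$.

The variables $Y_k=\mathcal J_f[b\eps_k]$ are martingale differences, and they are real by conjugation symmetry. Put $\mathfrak e_n=\mathcal J_f[\mu_n]$ and $\mathfrak v_n=(\mathcal J_f\otimes\mathcal J_f)[V_n]$. The factors $|v|^N$ absorb the powers of $\eta^{-1}$. So $\mathfrak e_n$ and $\mathfrak v_n$ are bounded, and Minkowski's inequality turns Lemma \ref{key} and \eqref{qv} into
\begin{equation}\label{master}
L_n(f)=\sum_{k=1}^nY_k+\mathfrak e_n+\cO(n^{-1/2}),\qquad
\sum_{k=1}^nY_k^2=\mathfrak v_n+\cO(n^{-1/2}),\qquad Y_k=\cO(n^{-1/2}).
\end{equation}
Here $\cO$ is simply a bound in every $L^q$.

By (R2), $\|L_n(f)\|_q\le C_q$ for all $q$. Since $F_n\to F$ weakly, Markov's inequality shows that $\int f\,dF^{\bS_n\bTh_n}$ is w.h.p.\ within any given distance of $\int f\,dF$. Finitely many such $f$ control the L\'evy distance to $F$ up to $\epsilon$.\qed

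\subsection{Proof of Theorem \ref{noout}}

\begin{lem}\label{cont}
In each variable, $\bU$, $\alpha_n$, $V_n$ and $\mu_n$ extend holomorphically to $\C\setminus\supp F_n$. The matrices $\bU$ are bounded, uniformly in $n$, on bounded sets at a fixed positive distance from $\supp F_n$.
\end{lem}

\begin{proof}
Let $t$ be an eigenvalue of $\bPs$. The function $(tb(z)-z)^{-1}$ maps $\C^+$ to $\C^+$, and $b(iv)\to1$ as $v\to\infty$. By Lemma \ref{nev}, this function is the Stieltjes transform of a probability measure. Since $\tr\bQ=pm_n$, the average of these $p$ measures is $F_n$, so each is carried by $\supp F_n$. Thus $\bQ$ extends, with $\|\bQ(z)\|\le1/\dist(z,\supp F_n)$. As $b=1-y_n-y_nzm_n$, the claims about $\bU$ and $\alpha_n=n^{-1}\tr\bU(z_1)\bPs\bU(z_2)\bPs$ follow. At nonreal points $|\alpha_n|<1$. By continuity and the maximum principle, this holds throughout $(\C\setminus\supp F_n)^2$. Hence $\log(1-\alpha_n)$, $V_n$ and $\mu_n$ extend too.
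\end{proof}

The sets $\supp F_n$ are uniformly bounded. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ such that $\chi=0$ on $\mathcal E$, and $\chi=1$ near $\supp F_n$ for all large $n$. The number of eigenvalues in $\mathcal E$ is then at most $\sum_i(1-\chi(\lambda_i))=-L_n(\chi)$.

For the extension \eqref{ext}, $\partial_x\tilde\chi$ has compact support in $\C\setminus\supp F_n$. Integrating $\bar\partial$ by parts shows that $\mathcal J_\chi$ annihilates every function holomorphic on that set. So $\mathfrak e_n=\mathfrak v_n=0$ by Lemma \ref{cont}. Now \eqref{master} and Lemma \ref{mart}(i) give $\|L_n(\chi)\|_q\le C_qn^{-1/4}$ for every $q$. Hence $|L_n(\chi)|<1$ w.h.p.\qed

\subsection{Proof of Theorem \ref{clt}}

By linearity and the Cram\'er--Wold device, it is enough to consider one function $f$. It is holomorphic on a thin open rectangle containing $J$. Choose a real $\chi\in C_c^\infty(\R)$, equal to $1$ near $J$, whose extension \eqref{ext} is supported in this rectangle. By Theorem \ref{noout}, $L_n(f)=L_n(\chi f)$ w.h.p. We apply \eqref{master} to $\chi f$, with the extension $\tilde\chi f$.

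For large $n$ and $\varphi$ holomorphic off $\supp F_n$, Green's formula gives
\[
\mathcal J_{\chi f}[\varphi]=-\frac1\pi\int(\bar\partial\tilde\chi)f\varphi'\,dx\,dv=\frac1{2\pi i}\oint f\varphi'\,dz ,
\]
where the contour is fixed and surrounds $J$. Therefore
\begin{equation}\label{ev}
\mathfrak e_n=\frac1{2\pi i}\oint f\mu_n'\,dz,\qquad
\mathfrak v_n=-\frac1{4\pi^2}\oint\!\!\oint f(z_1)f(z_2)\frac{\partial^2V_n}{\partial z_1\partial z_2}\,dz_1dz_2 .
\end{equation}

For nonreal $z$ we have $\um_n\to\um$, and both $(\um_n\bPs+\bI)^{-1}$ and $(\um\bPs+\bI)^{-1}$ have norm at most $|z|/|\Im z|$. So their difference tends to zero in norm. Since $n^{-1}|\Gamma_n(\bA,\bB)|\le C\|\bA\|\|\bB\|$, at nonreal points
\begin{equation}\label{lim}
\alpha_n\to\alpha,\qquad n^{-1}\Gamma_n(\bU(z_1),\bU(z_2))\to\um(z_1)\um(z_2)d_2(z_1,z_2).
\end{equation}
By Lemma \ref{cont} and Vitali's theorem, both sequences converge locally uniformly on $(\C\setminus J)^2$, with all derivatives. Also $|\alpha|<1$ there, by \eqref{alpha} and the maximum principle. Thus $\mathfrak e_n$ and $\mathfrak v_n$ converge to the numbers $\mathfrak e$ and $\mathfrak v$ obtained by inserting into \eqref{ev} the functions
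\[
V=-2\log(1-\alpha)+\um(z_1)\um(z_2)d_2,\qquad
\mu(z)=\tfrac12\log(1-\alpha(z,z))-\tfrac12\um^2(z)d_2(z,z).
\]
Moreover, $\E\max_kY_k^2\le(\sum_k\E Y_k^4)^{1/2}\to0$. By \eqref{master} and Lemma \ref{mart}(ii), $L_n(f)$ converges weakly to $N(\mathfrak e,\mathfrak v)$.

It remains to differentiate $V$ and $\mu$. Equation \eqref{mpeq} can be written as $z=-1/\um+y\int t(1+t\um)^{-1}dH(t)$. Subtracting its values at $z_1$ and $z_2$, and then letting $z_2\to z_1$, gives
\[
1-\alpha(z_1,z_2)=\frac{\um(z_1)\um(z_2)(z_1-z_2)}{\um(z_1)-\um(z_2)},\qquad \um'(z)=\frac{\um^2(z)}{1-\alpha(z,z)} .
\]
By the first identity, the mixed derivative of $-\log(1-\alpha)$ is the expression in braces in the first line of \eqref{var}. This proves \eqref{var}.

Next, $\bU'=\um_n'(\um_n\bPs+\bI)^{-2}$, and $\Gamma_n$ is symmetric and bilinear. Differentiate the second limit in \eqref{lim} along $z_1=z_2=z$. Since $\um\,\um'\ne0$ off $\R$, we find that $a(z)$ exists and that $\frac d{dz}\{\um^2d_2(z,z)\}=2\um\,\um'a(z)$. Hence
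\[
-\mu'(z)=\frac{\um\,\um'}{1-\alpha(z,z)}\;y\int\frac{t^2\,dH(t)}{(1+t\um)^3}+\um\,\um'a(z).
\]
Substituting the formula for $\um'$ gives \eqref{mean}.\qed

\begin{rem}
The contours in \eqref{mean} and \eqref{var} may be shrunk so that they enclose only $\supp F$. To see this, move each eigenvalue of $\bPs$ to a nearest point of $\supp H$. The resulting matrix satisfies $\|\tilde\bPs-\bPs\|_F^2=o(n)$, so \eqref{lim} is unchanged if $\bU$ is replaced by $\um(\um\tilde\bPs+\bI)^{-1}$. The argument of Lemma \ref{cont} applies to $F$ for $H$-almost every $t$, and by weak continuity for every $t\in\supp H$. Vitali's theorem then extends $V$ and $\mu$ holomorphically off $\supp F$.
\end{rem}

\section{Some auxiliary lemmas}\label{aux}

\begin{lem}[A discrete Gronwall inequality]\label{gron}
Let $\Lambda\ge1$ and $\rho\ge0$. Suppose that $x_1,\dots,x_n\in[0,\Lambda]$ satisfy
\[
x_j\le\rho+\frac1n\sum_{k=1}^{j-1}\Big(\frac2{1-k/n+1/\Lambda}+\Lambda x_k\Big)x_k,\qquad 1\le j\le n .
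\]
Then $\max_jx_j\le4e\Lambda^4\rho$.
\end{lem}

\begin{proof}
If $x_j\le\rho+\sum_{k<j}a_kx_k$ with $a_k\ge0$, induction gives $x_j\le\rho\prod_{k<j}(1+a_k)$. Comparison with an integral gives $n^{-1}\sum_{k<n}(1-k/n+1/\Lambda)^{-1}\le\log(1+\Lambda)$. Hence
\[
x_j\le4\Lambda^2\rho\,\exp\Big(\Lambda\max_{k<j}x_k\Big).
\]
If $4e\Lambda^3\rho\le1$, a second induction gives $x_j\le4e\Lambda^2\rho\le1/\Lambda$ for all $j$. Otherwise $x_j\le\Lambda<4e\Lambda^4\rho$.
\end{proof}

The remaining lemmas are classical.

\begin{lem}[Whittle \cite{Wh}]\label{whittle}
Let $q\ge2$, and let $\bxi$ have independent, real, centered entries with $\|\xi_i\|_{2q}\le c$. For every nonrandom vector $\mathbf a$ and matrix $\bA$,
\[
\|\mathbf a^T\bxi\|_q\le C_qc\,|\mathbf a|,\qquad\|\bxi^T\bA\bxi-\E\bxi^T\bA\bxi\|_q\le C_qc^2\|\bA\|_F .
\]
\end{lem}

\begin{lem}[Burkholder's inequality and the martingale CLT \cite{HH,McL}]\label{mart}
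For each $n$, let $Y_1,\dots,Y_n$ be martingale differences.
\begin{enumerate}
\item[(i)] For $q\ge2$, $\big\|\max_j|\sum_{k\le j}Y_k|\big\|_q^2\le C_q\big\|\sum_k|Y_k|^2\big\|_{q/2}\le C_q\sum_k\|Y_k\|_q^2$.
\item[(ii)] If the $Y_k$ are real, $\E\max_kY_k^2\to0$, and $\sum_kY_k^2$ converges in $L^1$ to a constant $\mathfrak v$, then $\sum_kY_k$ converges weakly to $N(0,\mathfrak v)$.
\end{enumerate}
\end{lem}

\begin{lem}[Nevanlinna representation \cite{Ak}]\label{nev}
A holomorphic map $\varphi:\C^+\to\C^+$ with $-iv\varphi(iv)\to1$ as $v\to\infty$ is the Stieltjes transform of a unique probability measure on $\R$.
\end{lem}

\begin{lem}[The Mar\v cenko--Pastur equation \cite{MP,Si,BS04}]\label{mp}
Let $y>0$, and let $H$ be a probability measure on $[t_-,t_+]\subset[0,\infty)$. For $z\in\C^+$, equation \eqref{mpeq} has a unique solution with $\um\in\C^+$. The functions $m$ and $\um$ are Stieltjes transforms of probability measures on $[0,\infty)$. The first of these measures, $F^{y,H}$, is weakly continuous in $(y,H)$ and is carried by
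$[\,t_-1_{(0,1)}(y)(1-\sqrt y)^2,\ t_+(1+\sqrt y)^2\,]$.
\end{lem}

\end{document}
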